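\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Colouring very dense random graphs]{A Short Proof of Concentration for the\\
Chromatic Number of Very Dense Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confirming part of a conjecture of Surya and Warnke, Yan proved that if
$n^{-1}\log n\ll q=1-p\ll n^{-2/3}$, then the chromatic number of $G(n,p)$
typically lies within $O(n^{3/2}q^{3/2})$ of its mean. The proof rests on a
structure theorem: deleting a largest triangle-matching from $G(n,q)$ leaves a
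graph with a near-perfect matching.

We give short and elementary proofs of both results. The idea is to condition
on the subgraph induced by the vertices that lie in triangles. The structure
theorem then follows from one union bound, and holds for the deletion of an
arbitrary set of such vertices. We also recover Yan's central limit and
non-concentration theorems throughout this range of $q$.
\end{abstract}

\maketitle

\section{Introduction}

How much does the chromatic number of the random graph $G(n,p)$ fluctuate? For
constant $p$ its asymptotic value was found by Bollob\'as~\cite{B}, and for
every $p$ a martingale argument of Shamir and Spencer~\cite{SS} bounds its
typical deviations by $O(\sqrt n)$. When $p\le n^{-1/2-\eps}$ much more is
true: Alon and Krivelevich~\cite{AK} showed that two values carry almost all of
the probability. For $p=1/2$, on the other hand, the work of Heckel~\cite{H}
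and of Heckel and Riordan~\cite{HR} shows that the exponent in the
Shamir--Spencer bound cannot be lowered.

Surya and Warnke~\cite{SW} considered the very dense case, in which $q=1-p$ is
polynomially small. Here it is natural to view a colouring as a partition of
the complement $G(n,q)$ into cliques. Write $\mu_r=\binom nr q^{\binom r2}$ for
the expected number of copies of $K_r$ in $G(n,q)$. They conjectured that the
fluctuations of $\chi(G(n,p))$ have order $\sqrt{\mu_r}$ when $q$ lies between
the threshold for a $K_{r-1}$-factor and $n^{-2/r}$, and they proved this for
$r=2$. For $r=3$, the upper bound is the main theorem of
Yan~\cite[Theorem~1.1]{Y24}. Our purpose is to give a simple proof of it.

\begin{theorem}[Yan]\label{main}
Let $\eps>0$, and suppose that $n^{-1}\log n\ll q=1-p\ll n^{-2/3}$. Then, with
$C=\eps^{-1/2}$ and $n$ large enough,
\[
\Prob\Big(\big|\chi(G(n,p))-\E[\chi(G(n,p))]\big|\ge Cn^{3/2}q^{3/2}\Big)\le\eps .
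\]
\end{theorem}

In the same paper Yan obtained a central limit theorem when $q\ll n^{-7/9}$,
and a matching lower bound on the fluctuations for infinitely many $n$ when
$q(n)$ is suitably smooth. Both are contained in the following theorem and its
corollary, which we also prove. The theorem is the triangle case of a later
result of Yan~\cite[Theorem~1.5]{Y26} that covers every $r\ge3$.

\begin{theorem}[Yan]\label{clt}
Suppose that $n^{-1}\log n\ll q=1-p\ll n^{-2/3}$, and write
$\chi=\chi(G(n,p))$. Then
\[
\Var(\chi)=\big(1+o(1)\big)\frac{\mu_3}{4}
\qquad\text{and}\qquad
\frac{\chi-\E[\chi]}{\sqrt{\Var(\chi)}}\stackrel{d}{\longrightarrow}\mathcal N(0,1).
\]
\end{theorem}

\begin{corollary}\label{nonconc}
Let $c>0$, and let $q=1-p$ be as above. If $n$ is large enough, then
$\Prob\big(\chi(G(n,p))\in I\big)\le 2c$ for every interval $I$ of length at
most $cn^{3/2}q^{3/2}$.
\end{corollary}

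All of these results depend on knowing what an optimal colouring looks like.
Following~\cite{Y24}, we call a family of vertex-disjoint triangles a
\emph{triangle-matching}, and call a matching \emph{near-perfect} if it misses
at most one vertex. Yan's structure theorem~\cite[Theorem~1.5]{Y24} states that,
with high probability, deleting the vertices of a largest triangle-matching
from $G(n,q)$ leaves a graph with a near-perfect matching. Our main
contribution is a new proof of this fact, in a stronger form. Let $W(G)$ be the
set of \emph{all} vertices of $G$ that lie in a triangle.

\begin{theorem}\label{structure}
Suppose that $n^{-1}\log n\ll q\ll n^{-2/3}$ and $G\sim G(n,q)$. With
probability $1-n^{-\omega(1)}$, the graph $G-S$ has a near-perfect matching for
every set $S\subset W(G)$.
\end{theorem}

The proof of the structure theorem in~\cite{Y24} uses an upper tail theorem for
triangles, a list of pseudorandom properties, the deletion method of Janson,
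R\"odl and Ruci\'nski, and a random equipartition on which Hall's condition is
checked for three ranges of set sizes. Concentration is then proved using
Freedman's inequality. The later paper~\cite{Y26} controls the fluctuations
more simply, using the Efron--Stein inequality, but in our range of $q$ it
still takes the structure theorem from~\cite{Y24}. That combination is the
simplest earlier proof of Theorem~\ref{main} that we know of. Here the
structure theorem needs only two first moment bounds, one conditional
probability calculation and one union bound. Apart from the inequalities of
Markov and Chebyshev, the only results quoted in our proof of
Theorem~\ref{main} are the Tutte--Berge formula and the Efron--Stein
inequality.

We outline the argument and state these two tools in
Section~\ref{sec:overview}. Section~\ref{sec:cond} contains the key lemma,
from which we deduce Theorem~\ref{structure} in Section~\ref{sec:matching}. We
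prove Theorem~\ref{main} in Section~\ref{sec:conc}, and Theorem~\ref{clt} and
Corollary~\ref{nonconc} in Section~\ref{sec:clt}. We end with two remarks in
Section~\ref{sec:further}.

\section{Proof overview}\label{sec:overview}

From now on, $n^{-1}\log n\ll q\ll n^{-2/3}$ and $n$ is large. We will often
use that
\[
nq^2\to0,\qquad n^2q^3\to0,\qquad 1\ll\mu_3\ll n
\qquad\text{and}\qquad \mu_4\to0 .
\]
Let $G\sim G(n,q)$ have vertex set $V$, and let $\chi$ be the chromatic number
of its complement, which has the law of $G(n,p)$. We write $X_r$ for the number
of copies of $K_r$ in $G$, and $s=s(G)$ for the number of triangles in a
largest triangle-matching of $G$.

\subsection{The near-perfect matching}

Erd\H os and R\'enyi~\cite{ER} found perfect matchings in random graphs by a
union bound over the obstructions given by Tutte's theorem~\cite{T}. We will do
the same, using Berge's form~\cite{Be} of that theorem.

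\begin{lemma}[The Tutte--Berge formula]\label{TB}
The number of vertices missed by a largest matching in a graph $\Gamma$ is the
maximum of $\operatorname{odd}(\Gamma-K)-|K|$ over all $K\subset V(\Gamma)$,
where $\operatorname{odd}(\cdot)$ counts the components of odd order.
\end{lemma}

Each obstruction forces a large set of pairs to contain no edge. So the union
bound does not need independent edges: it needs only that a given set $F$ of
pairs contains no edge with probability $e^{-\Omega(q|F|)}$.

The difficulty is that the deleted set depends on $G$. We remove this
dependence by revealing $W=W(G)$ and $G[W]$ at the start. All that this tells
us about the other pairs is that they create no new triangle. Thus, given
everything else, such a pair is still an edge with probability exactly $q$,
unless its ends have a common neighbour, and that is unlikely. The required
bound follows by taking the pairs of $F$ one at a time (Lemma~\ref{key}).

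The single-pair rule just described is familiar from the Glauber dynamics for
triangle-free graphs; see Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS}.
Step-by-step lower bounds on probabilities under negative information also
appear in Riordan's coupling for cliques~\cite{Ri}.

\subsection{The fluctuations of triangle-matchings}

Theorem~\ref{structure} implies that $\chi$ differs from $(n-s)/2$ by an error
with bounded second moment (Lemma~\ref{reduction}), so it remains to bound the
variance of $s$. For a real-valued function $f$ of $G$ and a pair
$e\in\binom V2$, put
\[
\nabla_e f=f(G+e)-f(G-e),
\]
where $G+e$ and $G-e$ are obtained by making $e$ an edge and a non-edge,
respectively. We use the following case of the inequality of Efron and
Stein~\cite{ES}, as extended by Steele~\cite{St}.

\begin{lemma}[The Efron--Stein inequality]\label{ES}
For every such function $f$,
\[
\Var\big(f(G)\big)\le q(1-q)\sum_{e\in\binom V2}\E\big[(\nabla_ef)^2\big].
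\]
\end{lemma}

Since only an edge that lies in a triangle can affect $s$, this gives
$\Var(s)\le3\mu_3$ at once.

\section{Conditioning on the vertices in triangles}\label{sec:cond}

In this section we show that revealing $G[W(G)]$ leaves enough randomness in
the rest of the graph. We first check that the revealed graph is small and
sparse.

\begin{lemma}\label{typical}
With probability $1-n^{-\omega(1)}$, we have $\Delta(G)\le 1/(4q)$ and
$|W(G)|\le n/8$.
\end{lemma}

\begin{proof}
Put $d=\lceil 1/(4q)\rceil\ge n^{2/3}$. Then
\[
\Prob\big(\Delta(G)\ge d\big)\le n\binom nd q^d\le n(4enq^2)^d\le n2^{-d}.
\]

For the second bound we count sequences of triangles, in the manner of Erd\H os
and Tetali~\cite{ET}. Put $k=\lceil n/24\rceil$, and call a sequence of $k$
triangles \emph{good} if each has a vertex that lies in none of the earlier
ones. If $|W(G)|>n/8$, then a minimal family of triangles of $G$ covering
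$W(G)$ has at least $k$ members, each with a vertex that lies in no other
member. Hence $G$ contains at least $k!$ good sequences.

Now build a good sequence in $K_n$ one triangle at a time. Each triangle adds
at least two new edges. There are at most $\binom n3$ choices that add three,
and at most $3kn$ that add two. The expected number of good sequences in $G$ is
therefore at most $(\mu_3+3knq^2)^k$, and by Markov's inequality,
\[
\Prob\big(|W(G)|>n/8\big)\le\frac{(\mu_3+3knq^2)^k}{k!}
\le\Big(\frac{e\mu_3}{k}+3enq^2\Big)^k\le2^{-k}.\qedhere
\]
\end{proof}

Let $H$ be a possible value of the labelled graph $G[W(G)]$, and let
$W\subset V$ be its (possibly empty) vertex set. Write $\Prob_H$ for
probability conditional on $W(G)=W$ and $G[W]=H$. Every vertex of $H$ lies in a
triangle of $H$, so the event on which we are conditioning is precisely
\begin{equation}\label{eq:event}
\big\{G[W]=H\big\}\cap\big\{\text{every triangle of $G$ lies inside $W$}\big\}.
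\end{equation}
Call a pair of vertices \emph{free} if it is not contained in $W$. The
following lemma is the key to the proof.

\begin{lemma}\label{key}
If $\Delta(H)\le 1/(4q)$, then for every set $F$ of free pairs,
\[
\Prob_H\big(F\cap E(G)=\emptyset\big)\le(1-q/2)^{|F|}.
\]
\end{lemma}

\begin{proof}
Deleting a free edge preserves the event~\eqref{eq:event}, and adding a free
edge preserves it if and only if its ends have no common neighbour. Hence, for
every free pair $xy$,
\begin{equation}\label{eq:rule}
\Prob_H\big(xy\in E(G)\,\big|\,\text{the states of all other pairs}\big)=
\begin{cases}
q&\text{if }N(x)\cap N(y)=\emptyset,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Choose $xy\in F$, labelled so that $y\notin W$, and let $\Q$ be $\Prob_H$
conditioned on the event that no pair of $F\setminus\{xy\}$ is an edge. By
induction on $|F|$, it suffices to show that $\Q\big(xy\in E(G)\big)\ge q/2$.

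Under $\Q$, the pairs of $F\setminus\{xy\}$ are never edges,
and~\eqref{eq:rule} still holds for all other free pairs. So each free pair is
an edge with probability at most $q$, given the states of all other pairs. Let
$z\notin\{x,y\}$, and note that $yz$ is free. It follows that $z$ is a common
neighbour of $x$ and $y$ with probability at most $q^2$ if $xz$ is free, at
most $q$ if $xz\in E(H)$, and zero otherwise. Applying~\eqref{eq:rule} to $xy$,
we obtain
\[
\Q\big(xy\in E(G)\big)=q\cdot\Q\big(N(x)\cap N(y)=\emptyset\big)
\ge q\big(1-nq^2-\Delta(H)q\big)\ge\frac q2 .\qedhere
\]
\end{proof}

\section{Finding the matching: Proof of Theorem~\ref{structure}}\label{sec:matching}

We can now carry out the union bound. The obstructions that we count will not
mention the set $S$, which is why all sets $S$ are handled together.

\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemma~\ref{typical}, it is enough to bound the probability of failure under
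$\Prob_H$, uniformly over all $H$ with $\Delta(H)\le1/(4q)$ and $|W|\le n/8$.
Fix such an $H$.

Suppose that $G-S$ has no near-perfect matching for some $S\subset W$. By
Lemma~\ref{TB}, there is a set $K\subset V\setminus S$ such that $G-S-K$ has at
least $|K|+2$ components. Divide them into two groups, each with more than
$|K|/2$ components, and let $A$ and $B$ be the vertex sets of the groups, with
$|A|\le|B|$. There are no edges between $A$ and $B$, and
\[
|K|<2|A|\qquad\text{and}\qquad n-|S|=|K|+|A|+|B|\le4|B|.
\]
Moreover, $B\setminus W=V\setminus(W\cup A\cup K)$, and this set has size at
least
\[
|B|-|W\setminus S|\ge\frac{n-|S|}{4}-|W|+|S|\ge\frac n8 .
\]

We have thus found sets $A$ and $K$, with $|K|<2|A|$, such that
$V\setminus(W\cup A\cup K)$ has at least $n/8$ vertices and sends no edge to
$A$. For each $k\ge1$ there are at most $n^{3k}$ choices of $(A,K)$ with
$|A|=k$. Since $W$ is fixed, each choice specifies at least $kn/8$ free pairs,
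none of which is an edge. By Lemma~\ref{key}, the probability of failure is
therefore at most
\begin{equation}\label{eq:union}
\sum_{k\ge1}n^{3k}e^{-qkn/16}=n^{-\omega(1)},
\end{equation}
because $nq\gg\log n$.
\end{proof}

\section{Concentration: Proof of Theorem~\ref{main}}\label{sec:conc}

As in~\cite{SW,Y24,Y26}, we compare $\chi$ with a packing number of $G$. Since
Theorem~\ref{main} concerns the mean of $\chi$, we make the comparison in mean
square. Define the error $R$ by
\begin{equation}\label{eq:R}
2\chi=n-s+R .
\end{equation}

\begin{lemma}\label{reduction}
$\E[R^2]\le1+o(1)$.
\end{lemma}

\begin{proof}
Recall that $\chi$ is the least number of cliques of $G$ that partition $V$.
Take a largest triangle-matching, and note that its vertex set is contained in
$W(G)$. Covering the other vertices by singletons gives $\chi\le n-2s$, so
$R\le n$ always. By Theorem~\ref{structure}, with probability
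$1-n^{-\omega(1)}$ we can cover them by $\lceil(n-3s)/2\rceil$ cliques instead,
and then $R\le1$.

For a lower bound, let $a_1,\dots,a_\chi$ be the sizes of the cliques in an
optimal partition. At most $s$ of them are greater than $2$, and
$a-2\le1+\binom a4$ for every $a\ge3$. Hence
\[
n-2\chi=\sum_{i=1}^{\chi}(a_i-2)\le s+X_4,
\]
that is, $R\ge-X_4$. It follows that
$\E[R^2]\le1+n^2\cdot n^{-\omega(1)}+\E[X_4^2]$. Finally, sorting pairs of
copies of $K_4$ by the number of vertices they share gives
\[
\E[X_4^2]\le\mu_4\big(\mu_4+3n^2q^5+4nq^3+1\big)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For each pair $e$ we have $\nabla_es\in\{0,1\}$, and $\nabla_es=0$ unless the
ends of $e$ have a common neighbour. By Lemma~\ref{ES},
\[
\Var(s)\le q\binom n2(n-2)q^2=3\mu_3 .
\]
Hence, by~\eqref{eq:R} and Lemma~\ref{reduction},
\[
\Var(\chi)\le\frac{\Var(s)+\Var(R)}{2}\le\frac{3\mu_3+2}{2}\le n^3q^3,
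\]
and Chebyshev's inequality completes the proof.
\end{proof}

\section{A central limit theorem and non-concentration}\label{sec:clt}

This section is not needed for Theorem~\ref{main}. It follows the method
of~\cite{Y26}, which is to apply the Efron--Stein inequality to $X_3-s$. (A
related transfer of a central limit theorem was used earlier by Anastos, Erde,
Kang and Pfenninger~\cite{AEKP}.) We include the details so that
Theorem~\ref{clt} rests on only one further result, the triangle case of a
theorem of Ruci\'nski~\cite{Ru}.

\begin{theorem}[Ruci\'nski]\label{Ruc}
If $nq\to\infty$ and $n^2(1-q)\to\infty$, then
$(X_3-\mu_3)/\sqrt{\Var(X_3)}$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

\begin{lemma}[Yan~\cite{Y26}]\label{loss}
$\Var(X_3-s)=o(\mu_3)$.
\end{lemma}

\begin{proof}
Put $f=X_3-s$. For a pair $e$, let $t_e$ be the number of triangles of $G+e$
that contain $e$. Let $Y_e$ count the ordered pairs $(T,T')$ of distinct
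triangles of $G+e$ such that $T$ contains $e$ and shares a vertex with $T'$. We
claim that $(\nabla_ef)^2\le2Y_e$.

Indeed, $\nabla_ef=t_e-\nabla_es$ lies between $0$ and $t_e$. If $t_e\ne1$, then
$t_e^2\le2t_e(t_e-1)\le2Y_e$. If $t_e=1$, then we may assume that $Y_e=0$. In
that case the triangle containing $e$ is disjoint from every triangle of $G-e$,
so $\nabla_es=1$ and $\nabla_ef=0$. This proves the claim.

Since $Y_e$ does not depend on the state of $e$, the sum $\sum_eq\,\E[Y_e]$ is
three times the expected number of ordered pairs of distinct intersecting
triangles of $G$. By Lemma~\ref{ES},
\[
\Var(f)\le2\sum_eq\,\E[Y_e]\le6\mu_3\big(3n^2q^3+3nq^2\big)=o(\mu_3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}]
Edge-disjoint triangles appear independently, and two triangles that share an
edge have covariance $q^5-q^6$. Hence
$\mu_3(1-q^3)\le\Var(X_3)\le\mu_3(1+3nq^2)$, and so $\Var(X_3)\sim\mu_3$. By
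\eqref{eq:R} we have $2\chi=n-X_3+(X_3-s)+R$, and thus Lemmas~\ref{reduction}
and~\ref{loss} give
\[
\frac{2(\chi-\E[\chi])}{\sqrt{\mu_3}}=-\frac{X_3-\mu_3}{\sqrt{\mu_3}}+Z,
\qquad\text{where}\qquad\E[Z^2]=o(1).
\]
The formula for the variance follows from the triangle inequality in $L^2$.
Since $Z\to0$ in probability, the limit law follows from Theorem~\ref{Ruc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonconc}]
The normal distribution function is continuous, so the distribution functions
in Theorem~\ref{clt} converge uniformly. The normal density is at most
$1/\sqrt{2\pi}$, and $\Var(\chi)\sim n^3q^3/24$. Therefore, uniformly in $I$,
\[
\Prob(\chi\in I)\le c\sqrt{12/\pi}+o(1)\le2c.\qedhere
\]
\end{proof}

\section{Further discussion}\label{sec:further}

Beyond ensuring that $nq\to\infty$, the assumption $nq\gg\log n$ was used only
in~\eqref{eq:union}. That sum is $O(n^{-3})$ as soon as $nq\ge100\log n$, and
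this is enough for Lemma~\ref{reduction}. So Theorems~\ref{main} and~\ref{clt}
hold whenever $100\,n^{-1}\log n\le q\ll n^{-2/3}$. We have not tried to
optimise the constant.

For $r\ge4$, and $q$ in the corresponding range, Yan~\cite{Y26} proved that the
vertices outside a maximal $K_r$-matching can be covered, with
$o(\sqrt{\mu_r})$ exceptions, by disjoint copies of $K_{r-1}$. That proof uses a
refinement of the Johansson--Kahn--Vu method. Our argument does not give this
result, since it relies on the Tutte--Berge description of the obstructions to
a matching. It would be interesting to know whether conditioning on the
vertices that lie in copies of $K_r$ can simplify those cases as well.

\end{document}
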